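\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\mathsf}
\newcommand{\IG}{\operatorname{Gamma}^{-1}}
\newcommand{\Ga}{\operatorname{Gamma}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\zs}{Z^{\star}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Sharp pinning estimates for the half-space log-gamma polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Zhu proved that the endpoint of the half-space log-gamma polymer is tight in the bound phase $\alpha\in(-\theta,0)$, and they identified its limiting quenched law. We find the exact exponential rates in these results throughout the bound phase. The annealed probability that the endpoint is at distance at least $k$ from the diagonal is at most $Ce^{-Jk}$, uniformly in the length $N$ and in $\alpha$, and we compute its exact rate on all scales up to order $N$. The endpoint law converges at the exact rate $e^{-IN+o(N)}$. The constants $J$ and $I$ are explicit, and they change form at $\alpha=-1$ and $\alpha=-3/2$ respectively. When $\alpha\to0$ with $N$, the limiting law remains a valid approximation if and only if $N|\alpha|^3\to\infty$. Finally, the maximal distance of the whole path from the diagonal is asymptotic to $\log N/(2J)$, and its longest excursion to $\log N/I$.
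\end{abstract}

\maketitle

\section{Introduction}

A directed polymer next to an attractive wall must choose between the reward offered by the wall and the favorable regions of the bulk disorder. Kardar \cite{Kar} predicted that this competition produces a depinning transition. For the half-space log-gamma polymer, the transition was established at the level of the free energy in \cite{BW,IMS}. Das and Zhu \cite{DZ} then showed that in the bound phase the endpoint is tight and its quenched law converges. Their theorems are qualitative and concern a fixed boundary parameter. In this paper we determine the optimal rates in both statements, find how close to the transition they remain valid, and extend the pinning from the endpoint to the entire path.

\subsection{The model and the main results}
Fix $\theta>0$ and $\alpha\in(-\theta,0)$, and write $a:=-\alpha$. Take independent weights
\[
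W_{i,i}\sim\IG(\theta-a)\quad(i\ge1),\qquad W_{i,j}\sim\IG(2\theta)\quad(i>j\ge1).
\]
The weight of a path is the product of the weights of its vertices. Let $Z(v)$ be the total weight of the up-right paths from $(1,1)$ to $v$ that stay in $\{j\le i\}$. The polymer measure $\Pr^W$ selects such a path with $2N-2$ steps with probability proportional to its weight. The endpoint is $v_{D_N}$, where $v_r:=(N+r,N-r)$, and its quenched law is
\[
\mu_N(r):=\Pr^W(D_N=r)=\frac{Z(v_r)}{\sum_{p=0}^{N-1}Z(v_p)},\qquad 0\le r\le N-1.
\]
We use $\Pr$ both for the law of the weights and for the annealed law of the path.

Let $(S_r)_{r\ge0}$ be the random walk started from $0$ whose increments are distributed as $\log Y_2-\log Y_1$, with independent $Y_1\sim\Ga(\theta-a)$ and $Y_2\sim\Ga(\theta+a)$. Set
\[
Q:=\sum_{r\ge0}e^{-S_r},\qquad \mu_\infty(r):=e^{-S_r}/Q.
\]
Theorem 1.1 of \cite{DZ} states that $\mu_N([k,\infty))\to0$ in probability as $N\to\infty$ and then $k\to\infty$. Theorem 1.4 of \cite{DZ} states that $(\mu_N(r))_{r\le k}$ converges in distribution to $(\mu_\infty(r))_{r\le k}$.

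Our rates are expressed through the functions
\[
f(z):=\log\frac{\Gamma(\theta-z)}{\Gamma(\theta+z)},\qquad g(z):=\log\big[\Gamma(\theta-z)\Gamma(\theta+z)\big],\qquad |z|<\theta .
\]
Here $f$ is odd, $g$ is even, and $0<f''<g''$ on $(0,\theta)$. With $\nu:=\min(a,1)$ and $\lambda:=\min(2a/3,1)$, define
\begin{align*}
J&:=g(a)-g(a-\nu)=\begin{cases}\log\frac{\Gamma(\theta-a)\Gamma(\theta+a)}{\Gamma(\theta)^2},&a\le1,\\[3pt] \log\frac{\theta+a-1}{\theta-a},&a\ge1,\end{cases}\\
I&:=f(a)-f(a-\lambda)-2f(\lambda/2)=\begin{cases}f(a)-3f(a/3),&a\le\frac32,\\[3pt] \log\frac{(\theta-1/2)^2}{(\theta-a)(\theta+a-1)},&a\ge\frac32.\end{cases}
\end{align*}
Both constants are positive. Since $I=\int_0^\lambda[f'(a-s)-f'(s/2)]\,ds$, the constant $I$ increases with $a$. As $a\to0$ we have $J\sim\Psi'(\theta)a^2$ and $I\sim\frac8{27}|\Psi''(\theta)|a^3$, where $\Psi$ is the digamma function. Finally, put
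\begin{gather*}
x_c:=\frac{f'(a)-f'(a-\nu)}{g'(a)-g'(a-\nu)}\in(0,1),\qquad \mathcal J(x):=\sup_{a\le w<\theta}E_x(w),\\
E_x(w):=\int_0^{\min(w,1)}\big[xg'(w-s)-f'(w-s)+f'((a-s)^+)\big]\,ds .
\end{gather*}

Our first result is the sharp form of \cite[Theorem 1.1]{DZ}.

\begin{theorem}[Tail of the endpoint]\label{t:tail}
\leavevmode
\begin{enumerate}
\item[(a)] The probability $\Pr(D_N\ge k)$ is nondecreasing in $N$. There is a constant $C$ depending only on $\theta$ such that, for all $\alpha\in(-\theta,0)$, $N\ge1$ and $k\ge0$,
\[
\Pr(D_N\ge k)\le Ce^{-Jk}.
\]
\item[(b)] Fix $\alpha\in(-\theta,0)$. If $k\to\infty$ and $k/N\to x\in[0,1)$, then
\[
-\frac1k\log\Pr(D_N\ge k)\longrightarrow\begin{cases}J,&x\le x_c,\\ \mathcal J(x)/x>J,&x>x_c.\end{cases}
\]
\end{enumerate}
\end{theorem}

The second result gives the speed of convergence in \cite[Theorem 1.4]{DZ}.

\begin{theorem}[Rate of convergence]\label{t:rate}
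\leavevmode
\begin{enumerate}
\item[(a)] There are $C,c>0$ depending only on $\theta$ such that, for all $\alpha\in(-\theta,0)$ and $N\ge1$, the measures $\mu_N$ and $\mu_\infty$ can be coupled so that
\[
\Ex\|\mu_N-\mu_\infty\|_{\TV}\le C\min\big(Ne^{-IN},\,e^{-ca^3N}\big).
\]
\item[(b)] For fixed $\alpha$ and $k$, the total variation distance between the laws of the vectors $(\mu_N(r))_{r\le k}$ and $(\mu_\infty(r))_{r\le k}$ is $O(Ne^{-IN})$.
\item[(c)] For fixed $\alpha$, we have $\Ex\mu_\infty(0)=\frac{2a}{\theta+a}$ and
\[
\Pr(D_N=0)-\frac{2a}{\theta+a}=e^{-IN+o(N)}.
\]
Hence $I$ cannot be increased in \textup{(b)}, nor in \textup{(a)} under any coupling.
\end{enumerate}
\end{theorem}

Because the constants in both parts (a) do not depend on $\alpha$, we may approach the transition as $N$ grows. Let $\xi$ be the minimizer of $B(s)+s$ over $s\ge0$, where $B$ is a standard Brownian motion.

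\begin{theorem}[Near-critical regime]\label{t:crit}
Let $a=a_N\to0$, and define $\mu_\infty$ with this same parameter.
\begin{enumerate}
\item[(a)] If $Na_N^3\to\infty$, then $\Ex\|\mu_N-\mu_\infty\|_{\TV}\to0$ under a suitable coupling. Moreover, the image of $\mu_N$ under $r\mapsto2\Psi'(\theta)a_N^2r$ converges in distribution to the point mass $\delta_\xi$.
\item[(b)] If $Na_N^3$ is bounded, then $D_N/N^{2/3}$ is tight and $\liminf_N\|\Ex\mu_N-\Ex\mu_\infty\|_{\TV}>0$.
\end{enumerate}
\end{theorem}

The same two constants govern the whole path. Let $H_N$ be the maximum of $(i-j)/2$ over the vertices $(i,j)$ of the polymer. Let $L_N$ be half the largest number of consecutive vertices that lie off the diagonal.

\begin{theorem}[The whole path]\label{t:path}
Fix $\alpha\in(-\theta,0)$. In probability under the annealed law,
\[
\frac{H_N}{\log N}\longrightarrow\frac1{2J},\qquad \frac{L_N}{\log N}\longrightarrow\frac1I .
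\]
\end{theorem}

\subsection{Proof ideas}
We do not use the line ensemble on which \cite{DZ} relies.

\subsubsection{Comparison with the stationary polymer}
Adding one row of weights makes the polymer stationary, with endpoint law $\mu_\infty$. Path switching shows that $\mu_N$ is stochastically smaller than $\mu_\infty$. It also bounds their difference by the probability that the stationary polymer never touches the diagonal.

\subsubsection{Two competing costs}
A path can avoid the diagonal for a long time if the bulk is unusually good, or if the wall is unusually poor. We bound the $t$-th moment of the ratio of the two partition functions, separating numerator and denominator by the Harris inequality. The bulk contributes $2f(t/2)$ to the exponent and the wall contributes $f(a-t)-f(a)$. The best choice is $t=2a/3$. However, a quenched probability is bounded by its $t$-th power only for $t\le1$. This constraint causes the change in $I$ at $a=3/2$, and likewise the change in $J$ at $a=1$.

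\subsubsection{Matching lower bounds}
We construct an environment with a poor wall and a planted corridor of good weights, at the product of the two costs. The main difficulty is that a path might gain by alternating between the wall and the corridor. We exclude this by bounding all free energies by one linear function of the displacement.

\subsection{Related works and future directions}
The closest earlier results are those of \cite{DZ} and of Ginsburg \cite{Gin}. Ginsburg proves pinning for a broad class of weights whenever the wall raises the limiting free energy. He shows that the quenched probability of avoiding the wall for a time $n$ is exponentially small outside an event of probability $C\exp(-cn^{1/3})$. He also explains how to deduce quenched exponential tails for the endpoint, and notes that the optimal power of $n$ is $1$. His constants are not explicit and the wall strength is fixed.

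The stationary half-space polymer was introduced in \cite{BKLD} and studied further in \cite{BC,ZZ}. For the unbound phase see \cite{BCD,DS}, and for the influence of a near-critical wall on the bulk see \cite{Zha}. Related results for geometric last passage percolation appear in \cite{DDY,DSY}. The endpoint law near the transition was computed for the continuum polymer, at a physics level of rigor, in \cite{BLD}. A factor $1/3$ similar to the one in $I$ appears in the Bethe ansatz computation of spectral gaps for open exclusion processes \cite{dGE}.

Several of our tools are borrowed. Comparison with stationary polymers goes back to \cite{Sep}; see \cite{BBS} for its use in proving local stationarity. Lemma \ref{l:stat}(b) is a half-space version of an identity of Rains \cite{Rai} and Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. Combining it with monotonicity in the boundary weights follows the exit point bounds of \cite{EJS,LS}. Planted paths are used to obtain deviations of geodesics in \cite{AB,ABGS}.

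We do not identify the subexponential corrections in Theorems \ref{t:tail}(b) and \ref{t:rate}(c), nor the limiting endpoint law when $Na_N^3$ converges. Our arguments are specific to log-gamma weights.

\subsection*{Outline}
Section \ref{s:tools} sets up the stationary coupling and quotes the full-space results we need. Sections \ref{s:avoid} and \ref{s:wall} estimate the diagonal-avoiding paths and the free energy along the diagonal. Section \ref{s:main} proves the theorems. Appendix \ref{s:app} treats the random walk $S$.

\subsection*{Notation}
The \emph{level} of $(i,j)$ is $i+j$. Constants $C,c>0$ may change from line to line. For $v=(m,n)$ we write
\[
\Phi_v(z):=n\log\Gamma(\theta-z)-m\log\Gamma(\theta+z).
\]
This is linear in $v$, and $\Phi_{v_r}=Nf-rg$. For $m,n\ge0$ the derivative $\Phi_v'$ is convex in $z$. The Harris inequality says that two nonnegative functions of independent weights are positively correlated if both are decreasing, and negatively correlated if one is increasing and the other decreasing. We use freely that $\IG(\beta)$ is stochastically decreasing in $\beta$ and has all negative moments.

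\section{Basic framework and tools}\label{s:tools}

In this section we couple $\mu_N$ with $\mu_\infty$ and collect the full-space inputs.

\subsection{The stationary polymer and path switching}
Add a row $j=0$ to the half-space, with $W_{0,0}=1$. For $z,w\in(-\theta,\theta)$, let $\Pr_{z,w}$ be the law of independent weights with
\[
W_{i,i}\sim\IG(\theta-z),\qquad W_{i,0}\sim\IG(\theta+w)\qquad(i\ge1),
\]
and with the other weights unchanged. From now on $\Pr=\Pr_{a,a}$. Let $\zs(v)$ be the total weight of the half-space paths from $(0,0)$ to $v$. Let $A(v)$ be the total weight of those that never return to the diagonal. Part (a) of the next lemma is the stationarity found in \cite{BKLD}.

\begin{lemma}\label{l:stat}
\leavevmode
\begin{enumerate}
\item[(a)] Under $\Pr_{z,z}$, the ratios of $\zs$ along the edges of a down-right path from the diagonal to row $0$ are independent. On horizontal edges $\zs(i,j)/\zs(i-1,j)\sim\IG(\theta+z)$, and on vertical edges $\zs(i,j)/\zs(i,j-1)\sim\IG(\theta-z)$.
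\item[(b)] For all $z,w\in(-\theta,\theta)$, we have $\Ex_{z,w}[\zs(v)^{w-z}]=\exp(\Phi_v(w)-\Phi_v(z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds for a path along row $0$. Any other path is reached by adding one vertex at a time. Adding $(j,j)$ removes the first horizontal edge and creates a vertical edge with ratio $W_{j,j}$. Adding a bulk vertex with weight $W$ replaces a horizontal ratio $U$ and a vertical ratio $V$ by $W(1+U/V)$ and $W(1+V/U)$. By the beta-gamma algebra, this pair has the law of $(U,V)$.

For (b), let $v=(m,n)$ and $t=w-z$. Write $\zs(v)=\prod_{i\le m}W_{i,0}\prod_{j\le n}V_j$, where the $V_j$ are the vertical ratios in column $m$. Multiplying the $\IG(\theta+w)$ density at $x$ by $x^t$ gives $\Gamma(\theta+z)/\Gamma(\theta+w)$ times the $\IG(\theta+z)$ density. Therefore, by (a),
\[
\Ex_{z,w}[\zs(v)^t]=\Big(\frac{\Gamma(\theta+z)}{\Gamma(\theta+w)}\Big)^m\Ex_{z,z}\prod_{j\le n}V_j^t=\Big(\frac{\Gamma(\theta+z)}{\Gamma(\theta+w)}\Big)^m\Big(\frac{\Gamma(\theta-w)}{\Gamma(\theta-z)}\Big)^n.\qedhere
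\]
\end{proof}

By part (a), we may realize the walk $S$ as $S_r=\log\zs(v_0)-\log\zs(v_r)$ for $r\le N$, continued with fresh increments. \emph{This is the coupling used throughout the paper.} For $r\ge N$ we set $Z(v_r)=0$ and $A(v_r)=\zs(v_r)=\zs(v_0)e^{-S_r}$. Define
\[
\rho_r:=\frac{Z(v_r)}{\zs(v_r)},\qquad q_r:=\frac{A(v_r)}{\zs(v_r)},\qquad \bar q_k:=\frac{\sum_{r\ge k}A(v_r)}{\sum_{r\ge k}\zs(v_r)}.
\]

\begin{lemma}\label{l:switch}
The following hold for arbitrary positive weights.
\begin{enumerate}
\item[(a)] For $0\le k<r\le N$, the quantity $Z(v_k)\zs(v_r)-Z(v_r)\zs(v_k)$ is the total weight of the disjoint pairs of paths from $(1,1)$ to $v_k$ and from $(0,0)$ to $v_r$. Consequently
\begin{equation}\label{e:rho}
(1-q_r)\rho_k\le\rho_r\le\rho_k .
\end{equation}
\item[(b)] For $0\le k\le r\le N$, the ratio $A(v_r)/\zs(v_k)$ is nondecreasing in each $W_{i,0}$.
\end{enumerate}
\end{lemma}

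\begin{proof}
(a) A path from $(1,1)$ to $v_r$ must meet a path from $(0,0)$ to $v_k$. Exchange their portions after the first common vertex. This is a weight-preserving bijection onto the intersecting pairs of paths from $(1,1)$ to $v_k$ and from $(0,0)$ to $v_r$, which proves the first claim. In a disjoint pair, the second path stays strictly below the first, so it avoids the diagonal. Hence the difference lies between $0$ and $Z(v_k)A(v_r)$, which is \eqref{e:rho}.

(b) Write $A(v_r)=A^-+W_{i,0}A^+$ and $\zs(v_k)=Z^-+W_{i,0}Z^+$, according to whether the path uses $(i,0)$. We need $A^-Z^+\le A^+Z^-$. Take a path $\pi$ counted by $A^-$ and a path $\pi'$ counted by $Z^+$. Then $\pi'$ is strictly below $\pi$ at level $i$ and weakly above it at level $2N$. Exchange their portions before their first meeting after level $i$. The new path to $v_r$ follows row $0$ up to $(i,0)$ and then stays weakly below $\pi$, so it is counted by $A^+$. The other new path is counted by $Z^-$. This map is injective and preserves the weight.
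\end{proof}

The bounds \eqref{e:rho} hold trivially for $r>N$ and $k<N$. We have $\mu_N(r)=\mu_\infty(r)\rho_r/\sum_p\mu_\infty(p)\rho_p$, and $\rho_r$ is nonincreasing. It follows that, for all $k$ and $r$,
\begin{equation}\label{e:dom}
\mu_N([k,\infty))\le\mu_\infty([k,\infty)),\qquad \mu_N(r)\ge\mu_\infty(r)\frac{\rho_r}{\rho_0}.
\end{equation}
The second bound and \eqref{e:rho} give, for every $k$,
\begin{equation}\label{e:tv}
\|\mu_N-\mu_\infty\|_{\TV}\le\sum_r\mu_\infty(r)\Big(1-\frac{\rho_r}{\rho_0}\Big)\le\min\big\{\bar q_0,\ q_k+\mu_\infty([k+1,\infty))\big\}.
\end{equation}

\subsection{Inputs from the full-space polymer}
Extend the weights below the diagonal to an i.i.d.\ $\IG(2\theta)$ field on $\Z^2$, using auxiliary variables on and above the diagonal. For $u\le v$, let $e^{G(u,v)}$ be the total weight of all up-right paths from $u$ to $v$ in this field, \emph{with the weight at $v$ omitted}. Let $e^{F(u,v)}$ be the corresponding sum over half-space paths with the weights $W$. Both $F$ and $G$ are superadditive. We abbreviate $F_{i,j}:=F((i,i),(j,j))$.

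\begin{proposition}[Georgiou--Sepp\"al\"ainen \cite{GS}]\label{p:GS}
Let $-\theta<y<w<\theta$.
\begin{enumerate}
\item[(a)] For all $u\le v$, we have $\Ex e^{(w-y)G(u,v)}\le\exp(\Phi_{v-u}(w)-\Phi_{v-u}(y))$.
\item[(b)] For $t>0$, we have $K^{-1}\log\Ex e^{-tG(0,(K,K))}\to-tf'(0)$ as $K\to\infty$.
\item[(c)] Let $x\in[0,1)$, $\phi=f-xg$ and $e_K=(\lfloor K(1+x)\rfloor,\lfloor K(1-x)\rfloor)$. If $\phi'(y)=\phi'(w)=\gamma$, then
\[
K^{-1}\log\Pr\big(G(0,e_K)\ge\gamma K\big)\to-c_1,\qquad c_1:=(w-y)\gamma-\phi(w)+\phi(y).
\]
\end{enumerate}
\end{proposition}

Part (c) is \cite[Theorem 2.2 and Remark 2.3]{GS}, and part (b) is contained in \cite[Corollary 2.5]{GS}. That corollary also gives (a) asymptotically along the multiples of $v-u$. The bound for $v-u$ itself follows because positive moments of $e^G$ are supermultiplicative. If $v-u$ lies on an axis, (a) follows directly from the convexity of $\log\Gamma$.

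The next facts are used only for Theorem \ref{t:crit}(b).

\begin{proposition}\label{p:BW}
\leavevmode
\begin{enumerate}
\item[(a)] \cite[Theorem 1.4]{BW} For $1\le k<N$, the sum $\sum_{r\ge k}Z(v_r)$ has the law of the corner-to-corner partition function of a rectangle with $N+k$ columns and $N-k$ rows. The weights of the rectangle are independent, $\IG(\theta-a)$ in the first column and $\IG(2\theta)$ elsewhere.
\item[(b)] \cite[Theorem 2.1]{LS} The identity of Lemma \ref{l:stat}(b) also holds for the partition function from $(0,0)$ to $v$ in the full quadrant, with weight $1$ at the origin, $\IG(\theta-z)$ weights on the vertical axis and $\IG(\theta+w)$ weights on the horizontal axis.
\item[(c)] \cite{KQ} The variable $N^{-1/3}(G(0,(N,N))-Nf'(0))$ converges in law to a positive multiple of a GUE Tracy--Widom variable.
\end{enumerate}
\end{proposition}

\section{Controlling the paths that avoid the diagonal}\label{s:avoid}

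In this section we prove the non-asymptotic estimate behind the upper bounds in Theorem \ref{t:rate}.

\begin{proposition}\label{p:key}
Let $0\le k\le r\le N$, $t>0$ and $t-\theta<w\le a-t$. Then
\[
\Ex\Big[\Big(\frac{A(v_r)}{\zs(v_k)}\Big)^t\Big]\le\exp\big(\Phi_{v_r}(w)-\Phi_{v_r}(w-t)+\Phi_{v_k}(a-t)-\Phi_{v_k}(a)\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:switch}(b), the expectation increases when $\Pr_{a,a}$ is replaced by $\Pr_{a,a-t}$. By the Harris inequality it is then at most
\[
\Ex_{a,a-t}[A(v_r)^t]\cdot\Ex_{a,a-t}[\zs(v_k)^{-t}].
\]
The variable $A(v_r)$ does not involve the diagonal weights, it increases with the weights of row $0$, and it is at most $\zs(v_r)$. So the first factor is at most $\Ex_{w-t,w}[\zs(v_r)^t]$. Now apply Lemma \ref{l:stat}(b) to both factors.
\end{proof}

\begin{corollary}\label{c:key}
There are $C,c,\kappa>0$ depending only on $\theta$ such that:
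\begin{enumerate}
\item[(a)] $\Ex\bar q_k\le CNe^{Jk-IN}$ for all $0\le k<N$;
\item[(b)] $\Ex q_k\le e^{-ca^3N}$ if $a\le\min(\theta/2,1)$ and $k=\lfloor\kappa aN\rfloor$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $t=\lambda$ and $w=\lambda/2$ in Proposition \ref{p:key}. This is allowed because $\lambda\le2a/3$. Since $g$ is even and $\lambda\le\nu$, the exponent equals
\[
2Nf(\lambda/2)+N(f(a-\lambda)-f(a))+k(g(a)-g(a-\lambda))\le Jk-IN
\]
for every $r$. We have $\sum_{r\ge N}A(v_r)=A(v_N)Q'$, where $Q'$ is an independent copy of $Q$. As $\bar q_k\le1$ and $\lambda\le1$, subadditivity of $x\mapsto x^\lambda$ gives
\[
\Ex\bar q_k\le\Ex\bar q_k^{\,\lambda}\le(N+\Ex Q^\lambda)e^{Jk-IN}.
\]
Finally, $\Ex Q^\lambda\le\Ex Q^\nu\le C$ by Lemma \ref{l:walk}.

(b) Take $r=k$, $t=a/4$ and $w=a-t$. The exponent is minus a second difference of $\Phi_{v_k}$. Since $\Phi_{v_k}''$ is increasing, it is at most $-t^2\Phi_{v_k}''(a/2)$. For $\kappa$ small,
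\[
\Phi_{v_k}''(a/2)=Nf''(a/2)-kg''(a/2)\ge caN.
\]
We conclude using $q_k\le q_k^t$.
\end{proof}

\section{Controlling the free energy along the diagonal}\label{s:wall}

In this section we compute the cost of a poor wall. Define the continuously differentiable function
\[
\Lambda(t):=-\int_0^tf'((a-s)^+)\,ds,\qquad t\ge0.
\]
For $t\le a$ it equals $f(a-t)-f(a)$.

\begin{lemma}\label{l:neg}
For every $t\ge0$, we have $N^{-1}\log\Ex e^{-tF_{1,N}}\to\Lambda(t)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$.

\step{1} We first show that $F_{1,N}$ is very unlikely to fall below the bulk value. Restrict $F_{1,N}$ to paths through the points $(K+2,1)+j(K,K)$, $j\ge0$, for as long as these lie in $[1,N]^2$. Use fixed paths of length $O(K)$ at the two ends. The squares between consecutive points lie strictly below the diagonal and contribute independent copies of $G(0,(K,K))$. Letting $K\to\infty$ in Proposition \ref{p:GS}(b), we obtain
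\[
\limsup_{N\to\infty}N^{-1}\log\Ex e^{-tF_{1,N}}\le-tf'(0)\qquad\text{for all }t>0.
\]
By Markov's inequality with large $t$, the complement of
\[
\m S:=\{F_{1,j}\ge jf'(0)-\delta N\text{ for all }j\le N\}
\]
has superexponentially small probability. By Cauchy--Schwarz, its contribution to $\Ex e^{-tF_{1,N}}$ is also superexponentially small.

\step{2} Let $t\le a$, and work under $\Pr_{a,a-t}$. This does not change the law of $F$. By Lemma \ref{l:stat}(b), $\Ex\zs(N,N)^{-t}=e^{N\Lambda(t)}$. Since $\zs(N,N)\ge W_{1,0}W_{N,N}e^{F_{1,N}}$ and these factors are independent, we get $\Ex e^{-tF_{1,N}}\ge ce^{N\Lambda(t)}$.

For the converse, decompose at the first return to the diagonal:
\[
\zs(N,N)=W_{N,N}\sum_{j=1}^NA(j,j-1)e^{F_{j,N}}.
\]
As $a-t\ge0$, for small $h>0$ we have
\[
\Ex A(j,j-1)^h\le\Ex_{-h,0}\zs(j,j-1)^h\le Ce^{jf(h)}.
\]
By Markov's inequality, the decreasing event
\[
\{W_{N,N}\le e^{\delta N},\ A(j,j-1)\le e^{jf'(0)+\delta N}\text{ for all }j\le N\}
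\]
therefore has probability at least $\frac12$ for large $N$. Put $\Sigma:=\sum_{j\le N}e^{jf'(0)+F_{j,N}}$. The Harris inequality gives $e^{N\Lambda(t)}\ge\frac12e^{-2t\delta N}\Ex\Sigma^{-t}$. On $\m S$, superadditivity gives $\Sigma\le Ne^{\delta N+F_{1,N}}$. Hence
\[
\Ex[e^{-tF_{1,N}};\m S]\le2N^te^{N\Lambda(t)+3t\delta N}.
\]
This proves the lemma for $t\le a$.

\step{3} Let $t>a$. On $\m S$ we have $e^{-tF_{1,N}}\le e^{-aF_{1,N}}e^{-(t-a)(f'(0)-\delta)N}$, which gives the upper bound. The lower bound follows from the convexity of $t\mapsto\log\Ex e^{-tF_{1,N}}$, because on $[a,\infty)$ the function $\Lambda$ coincides with its tangent line at $a$.
\end{proof}

The next lemma makes the wall poor on all subintervals at once.

\begin{lemma}\label{l:wall}
Let $t>0$, $b=(a-t)^+$ and $c_2:=-\Lambda(t)-tf'(b)$. For every $\eta>0$, the event
\[
\m D:=\{F_{i,j}\le(j-i)f'(b)+\eta N\text{ for all }1\le i\le j\le N\}
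\]
has probability at least $e^{-c_2N-o(N)}$.
\end{lemma}

\begin{proof}
Let $\widetilde\Pr$ have density proportional to $e^{-tF_{1,N}}$. We have $F_{1,N}\ge F_{1,i}+F_{i,j}+F_{j,N}$, and the three terms are independent. So for $0<h<t$, Lemma \ref{l:neg} gives, uniformly in $i$ and $j$,
\begin{align*}
\widetilde\Ex e^{hF_{i,j}}&\le\exp\big((j-i)(\Lambda(t-h)-\Lambda(t))+o(N)\big),\\
\widetilde\Ex e^{-hF_{1,N}}&=\exp\big(N(\Lambda(t+h)-\Lambda(t))+o(N)\big).
\end{align*}
Recall that $\Lambda'(t)=-f'(b)$, and fix $\delta>0$. By Markov's inequality with small $h$ and a union bound, with $\widetilde\Pr$-probability tending to one, $\m D$ holds and $F_{1,N}\ge(f'(b)-\delta)N$. Therefore
\[
\Pr(\m D)=\Ex[e^{-tF_{1,N}}]\;\widetilde\Ex[e^{tF_{1,N}};\m D]\ge e^{-(c_2+t\delta)N-o(N)}.\qedhere
\]
\end{proof}

\section{Proof of main theorems}\label{s:main}

In this section we first state the proposition that supplies our exponential lower bounds. We then prove the four theorems, and return to the proposition in Section \ref{s:plant}.

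\subsection{The lower bound}
The \emph{bridge to $(n,n)$} is the half-space polymer from $(1,1)$ to $(n,n)$.

\begin{proposition}\label{p:plant}
Let $x\in[0,1)$ and $\phi=f-xg$. Let $-\theta<y<w<\theta$ satisfy $\phi'(y)=\phi'(w)=\gamma$. Put $t=w-y$ and $b=(a-t)^+$, and assume that $b\notin(y,w)$. Set
\[
\mathcal E:=\phi(y)-\phi(w)-\Lambda(t)+(1-t)(f'(b)-\gamma).
\]
For every $\delta>0$ and all large $N$, there is an integer $r\ge(x-\delta)N$ such that:
\begin{enumerate}
\item[(a)] $\Pr(D_N=r)\ge e^{-(\mathcal E+\delta)N}$;
\item[(b)] with annealed probability at least $e^{-2(\mathcal E+\delta)N}$, the bridge to $(2N-1,2N-1)$ passes through $v_r$ and touches the diagonal only at its endpoints;
\item[(c)] $\Ex[\mu_N(0)-\mu_\infty(0)]\ge e^{-(\mathcal E+\delta)N}$.
\end{enumerate}
\end{proposition}

We use it with two choices of parameters.

\smallskip\noindent\emph{Choice I.} Take $x=0$ and $w=-y=\lambda/2$. Then $t=\lambda$ and $b=a-\lambda\ge w$. If $t<1$, then $b=w$ and so $f'(b)=\gamma$. Thus the last term of $\mathcal E$ always vanishes, and $\mathcal E=I$.

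\smallskip\noindent\emph{Choice II.} Take $w\in[a,\theta)$, $t=\min(w,1)$, $y=w-t$ and
\[
x=X(w):=\frac{f'(w)-f'(y)}{g'(w)-g'(y)}\in(0,1).
\]
Then $b\le y$. If $t<1$, then $y=b=0$ and so $\gamma=f'(0)$. Again the last term vanishes, and $\mathcal E=E_x(w)$. The function $X$ is continuous, $X(a)=x_c$, and $X(w)\to1$ as $w\uparrow\theta$. Hence every $x\in[x_c,1)$ occurs. Note also that $E_x(a)=Jx$.

\subsection{Proof of Theorems \ref{t:tail}, \ref{t:rate}, \ref{t:crit} and \ref{t:path}}

\begin{proof}[Proof of Theorem \ref{t:tail}]
(a) The bound follows from \eqref{e:dom} and Lemma \ref{l:walk}. For the monotonicity, apply Lemma \ref{l:switch}(a) to the shifted weights $W_{i+1,j+1}$, so that row $1$ plays the role of row $0$. As in \eqref{e:dom}, on level $2N+2$ the endpoint law of the polymer started from $(2,2)$ is stochastically smaller than that of the polymer started from $(1,1)$. The former is a copy of $\mu_N$, and the latter is $\mu_{N+1}$.

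(b) Fix $w\in[a,\theta)$, and put $t=\min(w,1)$ and $y=w-t$. For $r\ge1$, the quenched probability that the path ends at $v_r$ and last visits the diagonal at $(j,j)$ is at most
\[
\frac{e^{G((j+1,j),v_r)}\,W_{v_r}}{W_{j+1,j}\,e^{F_{j+1,N}}\,W_{N,N}}.
\]
Since $t\le1$, it is also at most the $t$-th power of this ratio. Note that $t<2\theta$, so $W_{v_r}^t$ is integrable. By the Harris inequality, Proposition \ref{p:GS}(a) and Lemma \ref{l:neg}, the annealed probability is at most
\[
\exp\Big((N-j)\big[f(w)-f(y)+\Lambda(t)\big]-r\big[g(w)-g(y)\big]+o(N)\Big).
\]
The first bracket equals $\int_0^t[f'(w-s)-f'((a-s)^+)]\,ds\ge0$, and the second is positive. Summing over $j$ and over $r\ge k$, and then optimizing over $w$, we find
\begin{equation}\label{e:ldup}
\liminf_{N\to\infty}-\frac1N\log\Pr(D_N\ge k)\ge\mathcal J(x)\qquad\text{whenever }k/N\to x>0.
\end{equation}

Now let $x'=X(w)$ as in Choice II. Proposition \ref{p:plant}(a) shows that
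\[
\limsup_{N\to\infty}-\frac1N\log\Pr(D_N\ge k)\le E_{x'}(w)\le\mathcal J(x')\qquad\text{whenever }k/N\to x<x'.
\]
Together with \eqref{e:ldup}, this shows that the convex function $\mathcal J$ is finite, hence continuous, on $(0,1)$. It also gives $\mathcal J(x')=E_{x'}(w)$, and in particular $\mathcal J(x_c)=Jx_c$. Letting $x'\downarrow x$ proves that the limit in \eqref{e:ldup} exists and equals $\mathcal J(x)$ for $x\in[x_c,1)$. For $x>x_c$, the right derivative of $E_x$ at $a$ is $(x-x_c)(g'(a)-g'(a-\nu))>0$, so $\mathcal J(x)>Jx$.

Finally, let $x\le x_c$ and put $M=\min(N,\lfloor k/x_c\rfloor)$. Then $k/M\to x_c$, and by (a),
\[
Ce^{-Jk}\ge\Pr(D_N\ge k)\ge\Pr(D_M\ge k)=e^{-Jk+o(k)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
(a) The bound $CNe^{-IN}$ follows from \eqref{e:tv} and Corollary \ref{c:key}(a). If $a\ge\min(\theta/2,1)$, then $I$ is bounded below, so this implies the bound $Ce^{-ca^3N}$. For smaller $a$, use \eqref{e:tv} with $k=\lfloor\kappa aN\rfloor$, Corollary \ref{c:key}(b) and Lemma \ref{l:walk}.

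(b) Let $N\ge k+2$, and condition on everything except $W_{v_0},\dots,W_{v_k}$. The two vectors are obtained by applying the same function to
\[
\Big(\log\frac{Z(v_r)}{\sum_{p>k}Z(v_p)}\Big)_{r\le k}\qquad\text{and}\qquad\Big(\log\frac{\zs(v_r)}{\sum_{p>k}\zs(v_p)}\Big)_{r\le k}.
\]
Each of these is a translate of $(\log W_{v_r})_{r\le k}$. By \eqref{e:rho}, the two translations differ in each coordinate by at most $-\log(1-\bar q_{k+1})$. The variables $\log W_{v_r}$ are independent and have bounded unimodal densities. Hence the conditional total variation distance is at most
\[
\min\{1,\,-C(k+1)\log(1-\bar q_{k+1})\}\le C'(k+1)\bar q_{k+1}.
\]
Now apply Corollary \ref{c:key}(a).

(c) The value of $\Ex\mu_\infty(0)$ comes from Lemma \ref{l:walk}, and the upper bound from (a). The lower bound is Proposition \ref{p:plant}(c) with Choice I.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
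Part (a) follows from Theorem \ref{t:rate}(a) and Lemma \ref{l:scale}.

For (b), suppose that $a\le KN^{-1/3}$. Put $T_k=\sum_{r\ge k}Z(v_r)$, $k=\lfloor sN^{2/3}\rfloor$ and $z=\kappa sN^{-1/3}$. Here $\kappa$ is a small constant and $s\ge K/\kappa$, so that $z\ge a$. By Proposition \ref{p:BW}(a), $T_k$ is stochastically smaller than the quadrant partition function to $(N+k-1,N-k)$ with parameters $z$ and $2z$. Proposition \ref{p:BW}(b) and a Taylor expansion give
\[
\log\Ex T_k^z\le zNf'(0)+CNz^3-ckz^2+o(1)\le zNf'(0)-2c_0\kappa s^3+o(1)
\]
for some $c_0>0$, provided $\kappa$ is small enough. Hence
\[
\Pr\big(\log T_k\ge Nf'(0)-c_0s^2N^{1/3}\big)\le e^{-c_0\kappa s^3+o(1)}.
\]
The rectangle representing $T_1$ contains an i.i.d.\ square of side $N-1$. By Proposition \ref{p:BW}(c) and the cubic exponential lower tail of the Tracy--Widom law,
\[
\limsup_{N\to\infty}\Pr\big(\log T_1\le Nf'(0)-\tfrac12c_0s^2N^{1/3}\big)\le Ce^{-cs^3}.
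\]
Since $\mu_N([k,\infty))\le T_k/T_1$, we obtain $\limsup_N\Pr(D_N\ge k)\le Ce^{-cs^3}$, which gives tightness. On the other hand, Lemma \ref{l:scale} gives
\[
\liminf_{N\to\infty}\Ex\mu_\infty([k,\infty))\ge\Pr(\xi>2\Psi'(\theta)K^2s)\ge ce^{-CK^2s}.
\]
For large $s$ the second bound exceeds the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:path}]
We reduce to bridges and then prove the two bounds.

\step{1} For $r\le k$, let $\zeta_r$ be the total weight of the continuations from $v_r$ to $(N+k,N+k)$. Let $\m E$ be an event about the path up to level $2N$. Then $\Pr^W(\m E,\,D_N\le k)$ is at most $\max_r\zeta_r/\min_r\zeta_r$ times the quenched probability of $\m E$ for the bridge to $(N+k,N+k)$. The law of this factor does not depend on $N$, and $D_N$ is tight. The last $2k$ steps change each of the two statistics by at most $k$. So it suffices to prove the theorem for the bridge to $(n,n)$, with $\log n$ in place of $\log N$.

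\step{2} We prove the upper bounds. Let $p_r=(M+r,M-r)$, and let $Z'(p_r)$ be the total weight of the paths from $p_r$ to $(n,n)$ with the weight at $p_r$ omitted. The bridge visits $p_r$ with quenched probability at most
\[
\frac{Z(p_r)}{Z(p_0)}\cdot\frac{Z'(p_r)}{Z'(p_0)},
\]
and the two factors are independent. By \eqref{e:rho} and Lemma \ref{l:walk}, the first has $\nu$-th moment at most $\Ex e^{-\nu S_r}=e^{-Jr}$. By reflection, the same bound holds for the second factor multiplied by the independent variable $W_{p_r}/W_{p_0}$. So the annealed probability of visiting $p_r$ is at most $Ce^{-2Jr}$. A union bound over $M\le n$ and $r\ge(1+\e)\log n/(2J)$ gives the upper bound on the distance.

An excursion from $(i,i)$ to $(i+m,i+m)$ has quenched probability at most
\[
e^{G((i+1,i),(i+m,i+m))}\,W_{i+1,i}^{-1}\,e^{-F_{i+1,i+m}}.
\]
By the Harris inequality, Proposition \ref{p:GS}(a) and Lemma \ref{l:neg}, the $\lambda$-th moment of this quantity is at most $\exp(m[2f(\lambda/2)+\Lambda(\lambda)]+o(m))=e^{-Im+o(m)}$. A union bound gives the upper bound on the excursions.

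\step{3} We prove the lower bounds. Order the paths by their distance from the diagonal at each level. They form a distributive lattice, and the weights of the maximum and minimum of two paths have the same product as the weights of the paths themselves. So the quenched measure satisfies the FKG inequality.

Let $\m E$ be the decreasing event that the maximal distance, or the longest excursion, is below a given threshold. By FKG, its quenched probability increases if we condition the bridge to visit every point $(1,1)+j(2M-2,2M-2)$ in its range. The conditioned path consists of bridges in independent environments. Take $M=\lfloor(1-\e)\log n/(2\mathcal E)\rfloor$, and let $\delta$ be small in terms of $\e$. By Proposition \ref{p:plant}(b), each of these bridges is a single excursion reaching distance $(x-\delta)M$ with annealed probability at least $n^{-1+\e/2}$. There are of order $n/\log n$ of them, so with probability tending to one at least one succeeds.

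Choice I has $\mathcal E=I$ and produces an excursion with half-length asymptotic to $(1-\e)\log n/I$. Choice II with $w=a$ has $x=x_c$ and $\mathcal E=Jx_c$, and produces a distance of at least $(1-2\e)\log n/(2J)$. Thus $\Pr(\m E)\to0$ for thresholds below these values.
\end{proof}

\subsection{Proof of Proposition \ref{p:plant}}\label{s:plant}
Let $c_1$ and $c_2$ be as in Proposition \ref{p:GS}(c) and Lemma \ref{l:wall}, so that $\mathcal E=c_1+c_2+f'(b)-\gamma$. Define the linear function $\mathcal L(v):=\Phi_v'(b)$. It satisfies
\begin{equation}\label{e:lin}
\mathcal L((1,1))=f'(b),\qquad \mathcal L(v_p)\le Nf'(b),\qquad \mathcal L((1+x,1-x))=\phi'(b)\ge\gamma .
\end{equation}
The last inequality holds because $\phi'$ is convex and $b\notin(y,w)$.

It suffices to prove the proposition with $O(\delta)$ in place of $\delta$, where the implied constants depend only on $\theta,a,x,y,w$. Given a small $\delta$, we choose $\e<\min(\delta,t/2)$ small, put $\eta=\e\delta$, then choose $K$ large, and finally take $N$ large. In Steps 1--4, all points have positive coordinates and level at most $2N$, and only weights below level $2N$ are used.

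\step{1} \emph{The corridor.} Let $\ell=\lceil\e N\rceil$ and $u_j=(2\ell,1)+je_K$ for $0\le j\le n$. Here $n$ is the largest index such that $u_n$ is below level $2N$, so $nK=(1+O(\delta))N$. Let $\mathcal B$ be the union of the rectangles $[u_j,u_{j+1}]$, $0\le j<n$. Every point $(i,j)\in\mathcal B$ has $i-j>\ell$. Let $v_r$ be the point on level $2N$ in the same row as $u_n$. Then $r\ge(x-O(\delta))N$. Define
\[
\m A:=\bigcap_{j<n}\{G(u_j,u_{j+1})\ge\gamma K\}.
\]
These $n$ events are independent and depend only on weights in $\mathcal B$. By Proposition \ref{p:GS}(c), for large $K$,
\begin{equation}\label{e:A}
\Pr(\m A)\ge\exp\big(-nK(c_1+t\eta/4)\big).
\end{equation}

\step{2} \emph{The bulk around the corridor.} We claim that the decreasing event
\[
\m B:=\{G(u,v)\le\mathcal L(v-u)+6\eta N\text{ for all }u\le v\}
\]
satisfies $\Pr(\m B\mid\m A)\to1$. Given $\m A$, each of the following holds with probability tending to one.
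\begin{enumerate}
\item[(i)] All weights have logarithm in $[-\sqrt N,\sqrt N]$. Indeed, conditioning on $\m A$ multiplies the density of any single weight by at most a constant depending on $K$.
\item[(ii)] $G(u_0,u_n)\le\gamma nK+\eta N$. Indeed, by Proposition \ref{p:GS}(a) the opposite event has probability at most $\exp(-c_1nK+Cn-t\eta N)$. For large $K$ this is negligible compared with \eqref{e:A}.
\item[(iii)] For all $u\le v$, the terms of $e^{G(u,v)}$ that use no weight in $\mathcal B$ sum to at most $e^{\mathcal L(v-u)+\eta N}$. This event is independent of $\m A$. It follows from Proposition \ref{p:GS}(a) with parameters $b$ and $b+h$, for small $h$, and a union bound.
\end{enumerate}
Assume $\m A$ and (i)--(iii). Take $p\le p'$ with $p\in[u_i,u_{i+1}]$ and $p'\in[u_{j-1},u_j]$. Apply superadditivity along $u_0,u_i,p,p',u_j,u_n$. For large $K$, using \eqref{e:lin}, we get
\[
G(p,p')\le\gamma K(j-i)+\eta N+O(K\sqrt N)\le\mathcal L(p'-p)+3\eta N.
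\]
Now cut a path from $u$ to $v$ at its first and last vertices in $\mathcal B$, if there are any. The middle piece is controlled by the last display, and the outer pieces by (i) and (iii). Summing over the polynomially many cut points shows that $\m B$ holds.

\step{3} \emph{The wall.} Let $\m D'$ be the event that all diagonal weights are at most $e^{\sqrt N}$ and that, for all $i\le j\le N$, the paths avoiding $\mathcal B$ contribute at most $e^{(j-i)f'(b)+\eta N}$ to $e^{F_{i,j}}$. This event is decreasing and does not depend on the weights in $\mathcal B$. By Lemma \ref{l:wall} and the Harris inequality, $\Pr(\m D')\ge e^{-(c_2+\eta)N}$. Apply the Harris inequality again, conditionally on the weights in $\mathcal B$. This gives
\begin{equation}\label{e:ABD}
\Pr(\m A\cap\m B\cap\m D')\ge\Pr(\m A\cap\m B)\Pr(\m D')\ge\tfrac12\Pr(\m A)e^{-(c_2+\eta)N}.
\end{equation}
We claim that on this event
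\begin{equation}\label{e:all}
F(u,v)\le\mathcal L(v-u)+O(\delta)N\qquad\text{for all }u\le v\text{ in the half-space}.
\end{equation}
Cut a half-space path at its first and last diagonal vertices, and at both ends of each excursion that meets $\mathcal B$. Such an excursion has at least $2\ell$ steps, so there are at most $2/\e+3$ pieces. Each piece either joins two diagonal vertices and avoids $\mathcal B$, or has no diagonal vertex other than its ends. Pieces of the first kind are controlled by $\m D'$. Pieces of the second kind are controlled by $\m B$ and the bound on the diagonal weights. Each piece contributes an error of at most $7\eta N$, and the number of choices of cut points is polynomial in $N$. Since $\mathcal L$ is linear and $\eta/\e=\delta$, this proves \eqref{e:all}.

\step{4} \emph{Paths of large weight.} Choose $1=j_0<\dots<j_M=N$ with gaps at most $\ell$ and with $M\le2/\e$. Put $F^*=\sum_{m<M}F_{j_m,j_{m+1}}$. The corresponding paths stay in the strip $\{i-j\le\ell\}$, so $F^*$ is independent of $\m A$. By Lemma \ref{l:neg} and Markov's inequality,
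\[
\Pr\big(F^*<(f'(b)-\delta)N\big)\le e^{-(c_2+t\delta)N+o(N)}.
\]
Next consider the horizontal segments from $(1,1)$ to $u_0$ and from $u_n$ to $v_r$, each without its last vertex. Their weights are independent of $\m A$. Each segment has weight less than $e^{-\delta N}$ with probability at most $e^{-s\delta N}C_s^{2\ell}$, for any $s>0$. Take $s=(c_2+2)/\delta$ and then $\e$ small, so that this is at most $e^{-(c_2+1)N}$.

After intersection with $\m A$, these exceptional events are negligible compared with \eqref{e:ABD}. We thus obtain an event $\m G\subset\m A$ with
\[
\Pr(\m G)\ge e^{-(c_1+c_2+O(\delta))N}
\]
on which \eqref{e:all} holds, $F^*\ge(f'(b)-\delta)N$, and both segments have weight at least $e^{-\delta N}$.

\step{5} \emph{Conclusion.} Independently of $\m G$ and with probability tending to one, all weights on level $2N$ have logarithm in $[-\delta N,\delta N]$. Assume this and $\m G$. By \eqref{e:all} and \eqref{e:lin},
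\[
T:=\sum_pZ(v_p)\le e^{(f'(b)+O(\delta))N}.
\]
Consider the paths that follow the first segment, pass through $u_0,\dots,u_n$, and then follow the second segment. They avoid the diagonal after $(1,1)$ and have total weight at least $e^{(\gamma-O(\delta))N}$. Since $c_1+c_2+f'(b)-\gamma=\mathcal E$, this proves (a).

For (b), impose in addition an independent copy of $\m G$ on the weights above level $2N$, using the reflection $(i,j)\mapsto(2N-j,2N-i)$. The partition function of the bridge is then at most $e^{2(f'(b)+O(\delta))N}$. The required paths have total weight at least $e^{2(\gamma-O(\delta))N}$.

For (c), we also use row $0$ and the fresh increments of $S$, which are independent of the other weights. With probability tending to one, $\sum_{p\ge N}e^{-(S_p-S_N)}\le e^{\delta N}$ and
\[
\Big|\sum_{i\le m}\log W_{i,0}+m\Psi(\theta+a)\Big|\le\delta N\qquad\text{for all }m\le2N.
\]
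Note that $-m\Psi(\theta+a)\le-m\Psi(\theta+b)=\mathcal L((m,0))$. Decomposing at the last vertex in row $0$ and using \eqref{e:all}, we get
\[
T^\star:=\sum_{p\ge0}\zs(v_p)\le e^{(f'(b)+O(\delta))N}.
\]
Every term in the numerator of
\[
\mu_N(0)-\mu_\infty(0)=\frac{\sum_{p\ge1}\big[Z(v_0)\zs(v_p)-Z(v_p)\zs(v_0)\big]}{T\,T^\star}
\]
is nonnegative. By Lemma \ref{l:switch}(a), the term $p=r$ is a sum over disjoint pairs of paths. Take the first path among those counted by $F^*$. Let the second follow row $0$ to $(2\ell,0)$, pass through $u_0,\dots,u_n$, and then follow the second segment. These pairs are disjoint and have total weight at least $e^{(f'(b)+\gamma-O(\delta))N}$. Hence $\mu_N(0)-\mu_\infty(0)\ge e^{(\gamma-f'(b)-O(\delta))N}$ on our event. The difference is nonnegative everywhere, so (c) follows. \qed

\appendix
\section{Properties of the log-gamma random walk}\label{s:app}

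The law of $Q$ in the next lemma is a known identity of Dufresne type; see \cite{ABO} and \cite[Remark 1.5]{DZ}.

\begin{lemma}\label{l:walk}
We have $1/Q\sim\operatorname{Beta}(2a,\theta-a)$ and $\Ex e^{-\nu S_k}=e^{-Jk}$. There is a constant $C$ depending only on $\theta$ such that $\Ex Q^\nu\le C$ and $\Ex\mu_\infty([k,\infty))\le Ce^{-Jk}$. If $a\le1$, then $J\ge\Psi'(\theta)a^2$.
\end{lemma}

\begin{proof}
The walk has drift $g'(a)>0$. By iteration, the law of $Q$ is therefore the unique solution of $Q\overset{d}{=}1+Y_1Q/Y_2$, with independent variables on the right. If $1/Q\sim\operatorname{Beta}(2a,\theta-a)$, then $Y_2/Q\sim\Ga(2a)$, and so $(1+Y_1Q/Y_2)^{-1}\sim\operatorname{Beta}(2a,\theta-a)$. This identifies the law of $Q$. Consequently
\[
\Ex Q^\nu=\frac{\Gamma(2a-\nu)\,\Gamma(\theta+a)}{\Gamma(2a)\,\Gamma(\theta+a-\nu)},
\]
which is bounded over $a\in(0,\theta)$. Direct computation gives $\Ex e^{-\nu S_1}=e^{g(a-\nu)-g(a)}=e^{-J}$. Next, $\mu_\infty([k,\infty))\le\min(1,e^{-S_k}Q')\le(e^{-S_k}Q')^\nu$, where $Q'$ is a copy of $Q$ independent of $S_k$. This gives the tail bound. Finally, $g''\ge2\Psi'(\theta)$ by the convexity of $\Psi'$, which gives the last claim.
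\end{proof}

\begin{lemma}\label{l:scale}
As $a\to0$, the image of $\mu_\infty$ under $r\mapsto2\Psi'(\theta)a^2r$ converges in distribution to $\delta_\xi$. Moreover, $\Pr(\xi>x)\ge ce^{-Cx}$ for all $x\ge0$.
\end{lemma}

\begin{proof}
Let $\ell=(2\Psi'(\theta)a^2)^{-1}$. The increments have mean $g'(a)\sim2\Psi'(\theta)a$, variance tending to $2\Psi'(\theta)$, and uniformly bounded fourth moments. By the invariance principle, $aS_{\lfloor\ell s\rfloor}$ converges to $B(s)+s$. We may assume that the convergence is almost sure and locally uniform.

Fix $L,\e>0$. The minimizer $\xi$ is almost surely unique. So on $\{\xi<L\}$ there is a random $c>0$ such that, for small $a$, every $r\le L\ell$ with $|r/\ell-\xi|>\e$ has $\mu_\infty(r)\le e^{-c/a}$. The total mass of these points tends to zero. By Lemma \ref{l:walk}, the mass beyond $L\ell$ has mean at most $Ce^{-L/2}$. Letting $L\to\infty$ proves the convergence.

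For the last claim, the process $B(s)+s$ stays in $[-1,1]$ up to time $x$ with probability at least $ce^{-Cx}$. It then decreases by $3$ in the next unit of time with a fixed positive probability. On this event $\xi>x$.
\end{proof}

\end{document}
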